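# Approximately Optimal Coding for Gaussian Sensor Networks with a Multi-Antenna Coherent Multiple Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest mean squared error (MSE) with which an $M$-antenna fusion center can estimate a Gaussian signal from $N$ noisy sensors over a coherent multiple access channel, when the sensors may use any block code. The channel matrix, the sensor noise levels, the energy and the bandwidth are arbitrary. We define a convex program with value $R$ and prove that, up to factors polynomial in $R$, no code has MSE below $e^{-R}$, while an analog code attains $e^{-R}$ if it is given two more channel uses per sample. The factors are universal: they do not depend on $N$, $M$ or any signal-to-noise ratio. In particular, the energy-distortion function of every such network is determined up to a polylogarithmic factor in the distortion. The code superposes Gaussian random fields of different frequencies, which the sensors evaluate at their own measurements and transmit coherently. Examples show that, for this program, neither the polynomial factor nor the need for extra bandwidth can be removed.

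## I. Introduction

### A. Background

Most designs for wireless sensor networks with a coherent multiple access channel use amplify-and-forward (AF) transmission. Jiang, Chen, Swindlehurst and López-Salcedo [1] optimized the AF gains for a fusion center (FC) with many antennas. They showed that, with channel knowledge, the sensor power can fall as $1/M$ at no cost in detection or estimation performance. Behind such results lies a more basic question: what accuracy can a given array and energy budget provide when the sensors are not restricted to AF?

Exact answers are known in special cases. With one antenna and one channel use per sample, AF is optimal for a symmetric network [2] and under certain matching conditions [3], [4]. With orthogonal channels, separate source and channel coding is optimal [5], and the answer follows from the Gaussian CEO problem [6], [7]. Scaling laws for large networks appear in [8]. For unlimited bandwidth, [9] and [10] bound the minimum energy of symmetric networks using cut-set arguments and analog, digital and hybrid schemes. In the related relay problem, the approximation of [11] has a gap that grows with the number of nodes, and the size-independent additive approximation of [12] requires symmetry.

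The difficulty in general networks is that the two standard methods lose different things. AF obtains the beamforming gain of the sensors, but its MSE decays only inversely with the energy. Separate coding can make the MSE decay exponentially, but it gives up the beamforming gain. To our knowledge, no earlier bounds for general networks meet within a gap independent of the numbers of sensors and antennas.

### B. Contributions

(1) We introduce a layered cut-set program with value $R$ and prove that every code satisfies $\log(1/D)\le R+O(\log(R+2))$, where $D$ is its MSE.

(2) We construct an analog code with $\log(1/D)\ge R-O(\log(R+2))$, using the same energy and two more channel uses per sample. Without the extra uses, the additional loss is at most $3\log(1+P\|\mathbf H\|^2)$, where $P$ is the energy per sample and $\mathbf H$ is the channel matrix.

(3) We obtain an explicit formula for unlimited bandwidth, extend the results to individual energy constraints, and evaluate them for a massive array.

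(4) We show that the term $\log R$ and some extra bandwidth are both necessary for this program.

The characterization is approximate, and its constants are not optimized. It does not settle the case of one antenna and exactly one channel use per sample. The channel is assumed known at all nodes, and the decoder uses exhaustive search.

Several tools come from earlier work. Gaussian random fields were proposed as point-to-point encoders in [13], [14] and analyzed there by the replica method. Folding an analog signal to exploit knowledge at the receiver is the idea of [15]. We also use a form of the CEO converse [6], [7], [16], maximal correlation as in [2], [17], Gallager's bounding method [18], and Gaussian randomization of beamformers [19].

### C. Organization

Section II gives the model and the main theorem. Section III proves the lower bound, and Section IV constructs and analyzes the code. Section V contains special cases and examples, and Section VI concludes.

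Logarithms are natural. We write $\|\cdot\|$ for the Euclidean or spectral norm, $(\cdot)^H$ for conjugate transpose, and $\mathbf A\succeq\mathbf B$ when $\mathbf A-\mathbf B$ is positive semidefinite. Constants in $O(\cdot)$ and $\asymp$ are universal.

## II. Signal Model and Main Result

The signal is a block $\boldsymbol\theta\sim\mathcal{CN}(\mathbf 0,\mathbf I_n)$. Sensor $i$ observes
$$\mathbf s_i=\boldsymbol\theta+\mathbf v_i,\qquad \mathbf v_i\sim\mathcal{CN}(\mathbf 0,\gamma_i^{-1}\mathbf I_n),\qquad 0<\gamma_i<\infty,$$
and maps $\mathbf s_i$ to $m$ complex symbols $x_{i,1},\dots,x_{i,m}$. With $\mathbf x_t=[x_{1,t}\cdots x_{N,t}]^T$ and $\mathbf H=[\mathbf h_1\cdots\mathbf h_N]\in\mathbb C^{M\times N}$, the FC receives
$$\mathbf y_t=\mathbf H\mathbf x_t+\mathbf z_t,\qquad \mathbf z_t\sim\mathcal{CN}(\mathbf 0,\mathbf I_M).$$
The signal and all noises are independent. A code has energies $P_i=\frac1n\sum_t\mathbb E|x_{i,t}|^2$ and MSE $D=\frac1n\mathbb E\|\boldsymbol\theta-\hat{\boldsymbol\theta}\|^2$. Let $D^*(P,b)$ be the infimum of $D$ over all codes of all lengths with $\sum_iP_i\le P$ and $m\le bn$. We allow $b=\infty$. The AF scheme of [1] is a code with $n=m=1$.

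We group the sensors by quality:
$$\mathcal A_0=\{1,\dots,N\},\qquad \mathcal A_j=\{i:\gamma_i\ge e^j\}\quad(j\ge1).$$
Let $\boldsymbol\Pi_j$ be the coordinate projection onto $\mathcal A_j$, and put $\mathbf H_j=\mathbf H\boldsymbol\Pi_j$ and $\Theta_j=1+P\|\mathbf H_j\|^2$. For $\mathbf C\succeq0$ define
$$\psi_b(\mathbf C)=b\log\det\left(\mathbf I+b^{-1}\mathbf H\mathbf C\mathbf H^H\right),\qquad \psi_\infty(\mathbf C)=\operatorname{tr}(\mathbf H\mathbf C\mathbf H^H).$$
This function is nondecreasing in $b$ and in $\mathbf C$. By concavity,
$$\psi_b(\beta\mathbf C)\ge\beta\,\psi_b(\mathbf C),\qquad 0\le\beta\le1.\tag{1}$$
Also define
$$J_j=\max_{\mathbf Q\succeq0,\ \operatorname{tr}\mathbf Q=1}\ \sum_{i\notin\mathcal A_j}\gamma_i\min\{1,\,P\,\mathbf h_i^H\mathbf Q\mathbf h_i\}.$$
The *layered cut-set program* is
$$R(P,b)=\max_{\{\mathbf C_k\}}\ \min_{j\ge0}\Big\{\log(e^j+J_j)+\psi_b\Big(\sum_{k\ge j}\mathbf C_k\Big)\Big\},\tag{2}$$
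subject to
$$\mathbf C_k\succeq0,\qquad \mathbf C_k=\boldsymbol\Pi_k\mathbf C_k\boldsymbol\Pi_k,\qquad \sum_{k\ge0}\operatorname{tr}\mathbf C_k\le P.$$
Only finitely many $\mathcal A_k$ are nonempty, so this is a finite convex program.

The matrix $\mathbf C_k$ is an input covariance shared by the sensors that resolve $\boldsymbol\theta$ to variance $e^{-k}$. The sensors outside $\mathcal A_j$ can go beyond their own resolution only by averaging their noise, and $J_j$ measures the precision that averaging can supply.

**Theorem 1.** *For every network, every $P>0$ and every $b\in(0,\infty]$, let $R=R(P,b)$ and $\ell=R+2$. Then*
$$D^*(P,b)\ \ge\ 10^{-6}\,\ell^{-3}\,e^{-R},\tag{3}$$
$$D^*(P,b+2)\ \le\ \ell^{54}\,e^{-R},\tag{4}$$
$$D^*(P,b)\ \le\ \ell^{54}\,\Theta_0^3\,e^{-R}.\tag{5}$$

For $b>2$ we have $\psi_{b-2}\ge(1-2/b)\psi_b$, so (3) and (4) give
$$\left(1-\tfrac2b\right)R-O(\log\ell)\ \le\ \log\frac1{D^*(P,b)}\ \le\ R+O(\log\ell).$$
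Hence $\log(1/D^*)=(1+o(1))R$, uniformly over all networks, when $R$ and $b$ are both large. By (5), the same holds at any bandwidth when $R\to\infty$ and $\log\Theta_0=o(R)$.

## III. Lower Bound on the Distortion

Fix a code. Let $\mathbf g_\tau$ be an auxiliary observation of $\boldsymbol\theta$ in independent $\mathcal{CN}(\mathbf 0,\tau^{-1}\mathbf I_n)$ noise, with $\mathbf g_0$ absent. Define
$$\mathbf K(\tau)=\frac1n\sum_t\mathbb E\,\mathrm{Cov}(\mathbf x_t\mid\mathbf g_\tau).$$

### A. A Single Cut

The first lemma is a weak form of the Gaussian CEO converse.

**Lemma 1.** *For each $i$, let $\mathbf u_i$ be either $\mathbf s_i$ or a function of $\mathbf s_i$ observed in independent Gaussian noise. Put $r_i=\frac1nI(\mathbf s_i;\mathbf u_i\mid\boldsymbol\theta)$. Then*
$$\tfrac1nI(\boldsymbol\theta;\mathbf u_1,\dots,\mathbf u_N)\le\log\Big(1+\sum_i\gamma_i\min\{1,r_i\}\Big).$$

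*Proof:* See Appendix A.

**Lemma 2.** *For all $j\ge0$, $\tau\ge0$ and $0<\delta\le1$,*
$$\log\frac1D\le\log\Big(1+\tau+\frac{6J_j}{\delta}\Big)+\psi_b\big((1+\delta)\boldsymbol\Pi_j\mathbf K(\tau)\boldsymbol\Pi_j\big).$$

*Proof:* See Appendix B.

### B. Allocation of the Energy to Layers

The next lemma shows that the covariances in the different cuts can all be paid for from one layered energy budget.

**Lemma 3.** *Let $q\ge1$ be an integer, $\delta=1/q$, $\tau_0=0$, and $\tau_j=2q^3e^j$ for $1\le j<q$. There are matrices $\tilde{\mathbf C}_k=\boldsymbol\Pi_k\tilde{\mathbf C}_k\boldsymbol\Pi_k\succeq0$, $0\le k<q$, such that*
$$\sum_k\operatorname{tr}\tilde{\mathbf C}_k\le(1+2\delta)P,\qquad \boldsymbol\Pi_j\mathbf K(\tau_j)\boldsymbol\Pi_j\preceq\sum_{k\ge j}\tilde{\mathbf C}_k\quad(0\le j<q).$$

*Proof:* The sensors are independent given $\boldsymbol\theta$. Therefore $\mathbf K(\tau_k)=\mathbf V+\mathbf B_k$, where $\mathbf V\succeq0$ is diagonal and
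$$\mathbf B_k=\frac1n\sum_t\mathbb E\,\mathrm{Cov}\big(\mathbb E[\mathbf x_t\mid\boldsymbol\theta]\,\big|\,\mathbf g_{\tau_k}\big).$$
Put $\mathbf B_q=0$. Since $\mathbf g_{\tau_k}$ is a degraded version of $\mathbf g_{\tau_{k+1}}$, we have $\boldsymbol\Delta_k:=\mathbf B_k-\mathbf B_{k+1}\succeq0$.

Given $\mathbf g_\tau$, the coordinates of $\boldsymbol\theta$ and $\mathbf s_i$ form independent Gaussian pairs with squared correlation $\gamma_i/(\gamma_i+1+\tau)$. The maximal correlation bound for Gaussian vectors gives
$$(\mathbf B_k)_{ii}\le\frac{\gamma_iP_i}{\tau_k}\le\frac{P_i}{2q^3},\qquad 1\le k<q,\quad i\notin\mathcal A_k.$$
Let $\boldsymbol\Pi_k^\perp=\mathbf I-\boldsymbol\Pi_k$ and $\boldsymbol\Xi=\sum_{k<q}\boldsymbol\Pi_k^\perp\boldsymbol\Delta_k\boldsymbol\Pi_k^\perp$. The sum defining $\boldsymbol\Xi_{ii}$ telescopes to $(\mathbf B_k)_{ii}$ at the first $k<q$ with $i\notin\mathcal A_k$, and is zero if there is no such $k$. Thus $\operatorname{tr}\boldsymbol\Xi\le P/(2q^3)$.

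Let $\mathbf V_k=(\boldsymbol\Pi_k-\boldsymbol\Pi_{k+1})\mathbf V$ for $k<q-1$, and $\mathbf V_{q-1}=\boldsymbol\Pi_{q-1}\mathbf V$. Set
$$\tilde{\mathbf C}_k=\mathbf V_k+(1+\delta)\boldsymbol\Pi_k\boldsymbol\Delta_k\boldsymbol\Pi_k+(1+q)\boldsymbol\Pi_k\boldsymbol\Xi\boldsymbol\Pi_k.$$
The total trace is at most $(1+\delta)P+q(1+q)P/(2q^3)\le(1+2\delta)P$. For the domination, sum the inequality
$$\boldsymbol\Delta_k\preceq(1+\delta)\boldsymbol\Pi_k\boldsymbol\Delta_k\boldsymbol\Pi_k+(1+1/\delta)\boldsymbol\Pi_k^\perp\boldsymbol\Delta_k\boldsymbol\Pi_k^\perp$$
over $k\ge j$, add $\mathbf V$, and multiply by $\boldsymbol\Pi_j$ on both sides. ∎

*Proof of (3):* Assume $D<1$ and take $q=\lceil\log(1/D)\rceil$. The matrices $\mathbf C_k=\tilde{\mathbf C}_k/(1+2\delta)$ are feasible in (2). Note that $(1+\delta)(1+2\delta)\le1+5/q$. Lemmas 2 and 3 and (1) give, for $j<q$,
$$\log\frac1D\le\log(6q^3)+\Big(1+\frac5q\Big)\Big[\log(e^j+J_j)+\psi_b\Big(\sum_{k\ge j}\mathbf C_k\Big)\Big].$$
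For $j\ge q$ this holds trivially. Hence $\log(1/D)\le\log(6q^3)+(1+5/q)R$.

If $R\ge q$, then (3) is immediate. Otherwise $\log(1/D)\le R+5+\log(6q^3)$. This forces $q\le\ell+4+\log(6q^3)$, and so $q\le10\ell$. Since $6000e^5<10^6$, (3) follows. ∎

## IV. Analog Code Analysis and Sensor Gain Selection

We prove (4) and (5) together. Both are trivial for $\ell<100$, so assume $\ell\ge100$. Define a resolution $T$ and a target distance $d_1$ by
$$T=e^R\ell^{-26},\quad d_1=\ell^{26}/T\qquad\text{for (4)},$$
$$T=e^R\ell^{-26}\Theta_0^{-2},\quad d_1=\ell^{26}\Theta_0/T\qquad\text{for (5)}.$$
It suffices to find a code with $D\le8\ell d_1$, and we may assume $d_1<1$. In this section $q=\lfloor\log T\rfloor$, so that $2\le q+1\le\ell$.

### A. Encoders

Write $d(\mathbf u,\mathbf u')=\frac1n\|\mathbf u-\mathbf u'\|^2$. A *field of frequency $\omega$* is a centered circular complex Gaussian process $f$ on $\mathbb C^n$ with
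$$\mathbb E\,f(\mathbf u)f(\mathbf u')^*=e^{-\omega d(\mathbf u,\mathbf u')}.$$
Sensors whose noise variance is well below $1/\omega$ obtain nearly the same value of $f$, so they can beamform it. Signal values at distance well above $1/\omega$ give nearly independent values, as in a random code. All fields below are independent and known to every node.

**Phase I.** Take an optimizer of (2) and add all layers $k>q$ to $\mathbf C_q$. Use the channel $m_1=\lfloor bn\rfloor$ times. If $b=\infty$, use a sufficiently large finite value of $b$ here. For large $n$,
$$\psi_{m_1/n}\Big(\sum_{k=j}^q\mathbf C_k\Big)\ge R-\log(e^j+J_j)-1,\qquad1\le j\le q.\tag{6}$$
For $1\le k\le q$ put
$$\mathbf A_k=\big((1-3/\ell)\mathbf C_k\big)^{1/2},\qquad \omega_k=\frac{e^k}{\ell^2\Theta_k}.$$
The frequencies $\omega_k$ increase with $k$. Let $\mathbf f_{k,t}$ be a vector of $N$ fields of frequency $\omega_k$. Sensor $i$ sends
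$$x_{i,t}=\sqrt{n/m_1}\ \sum_{k=1}^qe^{\omega_k/\gamma_i}\big[\mathbf A_k\mathbf f_{k,t}(\mathbf s_i)\big]_i.$$

**Phase II** is used only for (4), and occupies $2n$ further channel uses. Put $\nu_0=\frac1{32}\min\{1,\gamma_1,\dots,\gamma_N\}$ and $\nu_a=e^a/32$ for $1\le a\le q$. Let $f'_{a,t}$ be a field of frequency $\nu_a$. Sensor $i$ sends
$$x_{i,t}=\frac1{\sqrt2}\sum_{a=0}^qe^{\nu_a/\gamma_i}\,\alpha_{a,i}\big(f'_{a,t}(\mathbf s_i)-f'_{a,t}(\mathbf 0)\big).$$
The FC projects these outputs onto a unit vector $\mathbf w$ and cancels the known terms that contain $f'_{a,t}(\mathbf 0)$. We now choose $\mathbf w$ and the gains $\alpha_{a,i}$.

### B. Sensor Gain Selection

Let $\kappa_{a,i}=\min\{\gamma_i,e^a\}$, and define
$$\Phi_a=\max_{\mathbf Q\succeq0,\ \operatorname{tr}\mathbf Q=1}\ \sum_{i=1}^N\min\{\gamma_i,\ P\kappa_{a,i}\,\mathbf h_i^H\mathbf Q\mathbf h_i\}.$$
One receive beam serves all levels $a$ at once.

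**Lemma 4.** *There is a unit vector $\mathbf w$ such that the numbers $p_{a,i}=\min\{\gamma_i,\ P\kappa_{a,i}|\mathbf w^H\mathbf h_i|^2\}$ satisfy*
$$\sum_{i=1}^Np_{a,i}\ge\frac{\Phi_a}{32\ell^2},\qquad0\le a\le q.$$

*Proof:* See Appendix C.

Put $\tilde h_i=\mathbf w^H\mathbf h_i$, $\sigma_a=\sum_{i\in\mathcal A_a}p_{a,i}$ and $\rho_a=\ell^{-3}\min\{\sigma_a,T\}$. For $i\in\mathcal A_a$ with $p_{a,i}>0$, choose $\alpha_{a,i}$ so that
$$\tilde h_i\alpha_{a,i}=\sqrt{\rho_a/\nu_a}\ \,p_{a,i}/\sigma_a.$$
All other gains are zero. Summing over the nonzero gains,
$$\sum_i\tilde h_i\alpha_{a,i}=\sqrt{\rho_a/\nu_a},\qquad \nu_a\sum_i\frac{|\tilde h_i\alpha_{a,i}|^2}{p_{a,i}}\le\ell^{-3}.\tag{7}$$

### C. Decoder and Error Analysis

Define a reference signal $\mathbf G(\mathbf u)$ whose components in the two phases are
$$\sqrt{n/m_1}\sum_{k=1}^q\mathbf H\mathbf A_k\mathbf f_{k,t}(\mathbf u)\qquad\text{and}\qquad\sum_{a=0}^q\sqrt{\frac{\rho_a}{2\nu_a}}\,f'_{a,t}(\mathbf u).$$
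Let $\mathcal N$ be the set of points $\mathbf u$ of the lattice $T^{-1/2}(\mathbb Z+\mathrm i\mathbb Z)^n$ with $d(\mathbf u,\mathbf 0)\le4$. Writing $\mathbf y$ for all the processed outputs, the FC chooses
$$\hat{\boldsymbol\theta}=\arg\min_{\mathbf u\in\mathcal N}\|\mathbf y-\mathbf G(\mathbf u)\|.$$
Let $\boldsymbol\theta_0$ be the lattice point nearest to $\boldsymbol\theta$. Then $d(\boldsymbol\theta,\boldsymbol\theta_0)\le1/(2T)$, and $\boldsymbol\theta_0\in\mathcal N$ whenever $d(\boldsymbol\theta,\mathbf 0)\le2$.

The next lemma shows that measurement noise and rounding perturb the reference signal very little.

**Lemma 5.** *Averaged over the fields, the energy per sample is at most $(1-1/\ell)P$. Moreover $\mathbf y=\mathbf G(\boldsymbol\theta_0)+\boldsymbol\xi+\mathbf z$, where $\mathbf z$ is standard complex Gaussian and independent of the signal, the measurements and the fields, and $\Pr(\|\boldsymbol\xi\|^2>n/\ell)\to0$ as $n\to\infty$.*

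*Proof:* See Appendix D.

We first analyze the decoder with $\boldsymbol\xi$ removed. Define
$$S(d)=\sum_{a=0}^q\frac{\rho_a}{2\nu_a}\big(1-e^{-2\nu_ad}\big),\qquad E_2(d)=2\log(1+S(d))-4,$$
$$E_1(d)=\psi_{m_1/n}\Big(\big(1-\tfrac1\ell\big)\big(1-\tfrac3\ell\big)\sum_{k=1}^q(1-e^{-\omega_kd})^2\,\mathbf C_k\Big).$$
Put $E=E_1+E_2$ for (4), and $E=E_1$ for (5).

**Lemma 6.** *Fix $\boldsymbol\theta_0\in\mathcal N$ and $d\ge1/T$, and apply the decoder to $\mathbf G(\boldsymbol\theta_0)+\mathbf z$. The probability, over the fields and $\mathbf z$, that its output is at distance exactly $d$ from $\boldsymbol\theta_0$ is at most*
$$\exp\Big(-\frac n\ell\big[E(d)-\log(26Td)\big]\Big).$$

*Proof:* See Appendix E.

The following lemma is the main step. At each distance, Phase II compensates both for the lowering of the frequencies $\omega_k$ and for the averaging term $J_j$ of the cut.

**Lemma 7.** *For large $n$ and all $d\in[d_1,16]$, we have $E(d)\ge\log(26Td)+4$.*

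*Proof:* Let $a=\max\{0,\lfloor\log(1/d)\rfloor\}$. Then $a\le q$ and $e^{-a-1}<d\le16e^{-a}$. Put
$$X=Te^{-a},\qquad U=1+e^{-a}\Phi_a.$$
Then $U\le\Theta_0$ and $X\ge Td/16$. Since $26Td\le416X$, it suffices to prove $E(d)\ge\log X+11$.

*Step 1: Phase II.* For $a'\le a$ we have $2\nu_{a'}d\le1$, so $S(d)\ge\frac d2\sum_{a'\le a}\rho_{a'}$.

A sensor in $\mathcal A_a$ contributes $p_{a,i}$ to $\sigma_a$. Any other sensor contributes at least $p_{a,i}/e$ to $\sigma_{a'}$, where $a'=\max\{0,\lfloor\log\gamma_i\rfloor\}<a$. Lemma 4 therefore gives $\sum_{a'\le a}\sigma_{a'}\ge\Phi_a/(32e\ell^2)$. Thus $S(d)\ge\min\{U-1,X\}/(64e^2\ell^5)$, and
$$1+S(d)\ge\ell^{-7}\min\{U,X\}.\tag{8}$$

*Step 2: choice of a cut.* Let $j$ be the first $k\in\{1,\dots,q\}$ with $\omega_k\ge\ell e^{a+1}$, and let $j=q+1$ if there is none. Since $\omega_1<1$, we have $j\ge2$. For $k=j-1$, minimality gives $e^k<\ell^3e^{a+1}\Theta_k$.

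We claim that $e^aU\ge\min\{e^k,e^a\Theta_k\}$. This is clear if $k\le a$. If $k>a$, let $\mathbf Q$ be the projection onto a leading left singular vector of $\mathbf H_k$. The sensors in $\mathcal A_k$ alone then give $\Phi_a\ge\min\{e^k,e^aP\|\mathbf H_k\|^2\}$, which proves the claim. Consequently
$$e^j\le e^2\ell^3e^aU\le\ell^4e^aU.\tag{9}$$
For $i\notin\mathcal A_j$ and any $x\ge0$,
$$\gamma_i\min\{1,x\}\le\max\{1,e^{j-a}\}\,\min\{\gamma_i,\kappa_{a,i}x\}.$$
With (9), this gives $J_j\le\ell^4U\Phi_a$, and hence
$$e^j+J_j\le\ell^4e^aU^2.\tag{10}$$

*Step 3: Phase I.* Suppose $U<X/\ell^4$. Then (9) gives $e^j<T$, so $j\le q$. For $k\ge j$ we have $\omega_kd\ge\ell$, so the coefficient of $\mathbf C_k$ in $E_1(d)$ is at least $1-5/\ell$. By (1), (6) and (10),
$$E_1(d)\ge R-\log(e^j+J_j)-6\ge R-a-2\log U-4\log\ell-6.\tag{11}$$

*Step 4: conclusion.* Consider (4). If $U<X/\ell^4$, then (8), (11) and $R-a=\log X+26\log\ell$ give
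$$E(d)\ge\log X+8\log\ell-10\ge\log X+11.$$
If $U\ge X/\ell^4$, then (8) gives $E(d)\ge2\log X-22\log\ell-4$. This is at least $\log X+11$, because $X\ge\ell^{26}/16$ and $\ell\ge100$.

For (5), we have $X\ge\ell^{26}\Theta_0/16>\ell^4U$, so (11) applies. Now $R-a=\log X+26\log\ell+2\log\Theta_0$, and therefore $E(d)\ge\log X+22\log\ell-6$. ∎

*Proof of (4) and (5):* Distances within $\mathcal N$ are multiples of $1/(nT)$ and are at most $16$. By Lemmas 6 and 7, when $\boldsymbol\xi$ is removed, the probability of an output at distance at least $d_1$ from $\boldsymbol\theta_0$ is at most $16nT\,e^{-4n/\ell}$.

For any set $\mathcal B$ and fixed $\boldsymbol\xi$, the Cauchy–Schwarz inequality gives
$$\Pr(\mathbf z+\boldsymbol\xi\in\mathcal B)\le e^{\|\boldsymbol\xi\|^2}\Pr(\mathbf z\in\mathcal B)^{1/2}.$$
Apply this conditionally on the signal, the measurements and the fields, and then average using Jensen's inequality. For the actual decoder,
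$$\Pr\big(d(\hat{\boldsymbol\theta},\boldsymbol\theta_0)\ge d_1\big)\le\Pr\big(d(\boldsymbol\theta,\mathbf 0)>2\big)+\Pr\big(\|\boldsymbol\xi\|^2>n/\ell\big)+\sqrt{16nT}\,e^{-n/\ell}\to0.$$
Outside this event, $d(\boldsymbol\theta,\hat{\boldsymbol\theta})\le2d_1+1/T\le3d_1$. In all cases $d(\boldsymbol\theta,\hat{\boldsymbol\theta})\le2d(\boldsymbol\theta,\mathbf 0)+8$, which has bounded second moment. So for large $n$ the MSE averaged over the fields is at most $4d_1$.

By Markov's inequality, the random code has energy above $P$ with probability at most $1-1/\ell$. It has MSE above $8\ell d_1$ with probability at most $1/(2\ell)$. Some realization avoids both events. ∎

## V. Special Cases and Examples

### A. Unlimited Bandwidth

**Corollary 1.** *For every network, $\log(1/D^*(P,\infty))=R+O(\log(R+2))$, where $R$ is the largest number satisfying*
$$\sum_{k\ge0}\frac{x_k-x_{k+1}}{\|\mathbf H_k\|^2}\le P,\qquad x_k=\big(R-\log(e^k+J_k)\big)^+.$$
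*Here $0/0=0$ and $x/0=\infty$ for $x>0$.*

*Proof:* When $b=\infty$, each nat in layer $k$ costs at least $\|\mathbf H_k\|^{-2}$ units of energy, with equality for a leading singular vector. This cost is nondecreasing in $k$. The layers $k\ge j$ must carry at least $x_j$ nats, so it is cheapest to put $x_k-x_{k+1}$ nats in layer $k$. Now apply (3) and (4). ∎

### B. Individual Energy Constraints

Suppose instead that $P_i\le\bar P_i$ for each $i$, with $\bar P_i>0$. For positive weights $\pi_i$ summing to one, let $R_\pi$ be the value of (2) with $P=1$ and channel columns $\sqrt{\bar P_i/\pi_i}\,\mathbf h_i$.

**Corollary 2.** *Under individual constraints, (3) and (4) hold with $R=\inf_\pi R_\pi$.*

*Proof:* Let $D^*$ be the optimal MSE under the individual constraints, and let $D_\pi^*$ be the optimal MSE under $\sum_i\pi_iP_i/\bar P_i\le1$. After rescaling the inputs, Theorem 1 applies to $D^*_\pi$ with value $R_\pi$. Clearly $D^*\ge D_\pi^*$.

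By concatenation of codes, the closure of the set of achievable upper bounds on $(P_1,\dots,P_N,D)$ is convex. If $D<D^*$, then $(\bar P_1,\dots,\bar P_N,D)$ lies outside this closure, since a small energy excess can be removed by time sharing with silence. A strictly separating hyperplane has nonnegative coefficients, and the energy coefficients can be increased slightly to make them positive. They define a $\pi$ with $D^*_\pi\ge D$.

Thus $D^*=\sup_\pi D_\pi^*$ at every bandwidth. The claim follows because $(r+2)^{-3}e^{-r}$ and $\min\{1,(r+2)^{54}e^{-r}\}$ are continuous and nonincreasing for $r\ge0$. ∎

### C. Identical Sensors and a Massive Array

Let $\gamma_i=\gamma\ge1$. Only two cuts in (2) matter, and
$$R=\min\Big\{\max_{\operatorname{tr}\mathbf C\le P}\psi_b(\mathbf C),\ \log(\gamma+J)\Big\}+O(1),\qquad J=\gamma\max_{\mathbf Q}\sum_{i=1}^N\min\{1,P\mathbf h_i^H\mathbf Q\mathbf h_i\}.$$
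Suppose the entries of $\mathbf H$ are independent $\mathcal{CN}(0,\beta)$, and put $\mathcal E=P\|\mathbf H\|^2$. With probability tending to one as $N\to\infty$,
$$\mathcal E\asymp P\beta(M+N),\qquad J\asymp\gamma\min\{N,\mathcal E\}.$$
The upper bound on $J$ is immediate. For the lower bound, use a single antenna when $M\le N$, and use $\mathbf Q=\mathbf H\mathbf H^H/\operatorname{tr}(\mathbf H\mathbf H^H)$ when $M>N$. For $b=\infty$ this gives
$$R=\min\big\{\mathcal E,\ \log\gamma+\log(1+\min\{\mathcal E,N\})\big\}+O(1).$$
Up to the factors in Theorem 1, the optimal MSE falls exponentially in $\mathcal E$ until it reaches the noise level of one sensor. It then falls as $1/(\gamma\mathcal E)$, down to the floor $1/(N\gamma)$. The $1/M$ energy law of [1] therefore persists for optimal codes, with $M+N$ in place of $M$.

For comparison, every linear code has $D\ge1/(1+\mathcal E)$, because the map from $\boldsymbol\theta$ to the outputs has squared Frobenius norm at most $n\mathcal E$. Every code with independent channel inputs has $\log(1/D)\le P\max_i\|\mathbf h_i\|^2$. Take $M=1$, equal gains and $\gamma\ge e^{\mathcal E}$. These two bounds become $D\ge1/(1+\mathcal E)$ and $D\ge e^{-\mathcal E/N}$, whereas the code of Section IV attains $D\le(\mathcal E+2)^{54}e^{-\mathcal E}$.

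### D. Tightness of the Approximation

**Theorem 2.**

*(a) For every integer $K\ge1$ there is a network with $b=\infty$ for which $K\le R\le K+2$ and $D^*\ge\sqrt{K/2}\;e^{-R}$.*

*(b) Let $M=1$, $h_i=\gamma_i=P=1$ and $b=3/4$. Then $R=\frac34\log(1+4N/3)$, but $\log(1/D^*)\le\frac23R+O(1)$.*

*Proof:* See Appendix F.

Part (a) shows that a gap of order $\log R$ is unavoidable in (4). Part (b) shows that (4) fails without extra bandwidth, and that a power of $\Theta_0$ is needed in (5).

## VI. Conclusion

For arbitrary sensor qualities and an arbitrary multi-antenna coherent channel, the program (2) gives the optimal MSE up to a polylogarithmic factor and two channel uses per sample. The upper bound is attained by an analog code that combines the beamforming gain of AF with the exponential error decay of digital coding. A uniform approximation at exactly the same bandwidth remains open. By Theorem 2(b), it would require a stronger converse than (2).

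## Appendix A: Proof of Lemma 1

The $\mathbf u_i$ are independent given $\boldsymbol\theta$. The posterior score, differentiated with respect to the conjugate of $\boldsymbol\theta$, is therefore
$$-\boldsymbol\theta+\sum_i\gamma_i\,\mathbb E[\mathbf v_i\mid\boldsymbol\theta,\mathbf u_i].$$
Given $\boldsymbol\theta$, the terms of the sum are independent and have mean zero.

A distribution with mean $\boldsymbol\mu$ has relative entropy at least $\gamma\|\boldsymbol\mu\|^2$ from $\mathcal{CN}(\mathbf 0,\gamma^{-1}\mathbf I)$. Together with $\mathbb E\|\mathbf v_i\|^2=n/\gamma_i$, this gives
$$\gamma_i\,\mathbb E\big\|\mathbb E[\mathbf v_i\mid\boldsymbol\theta,\mathbf u_i]\big\|^2\le n\min\{1,r_i\}.$$
So the mean squared norm of the score is at most $nF$, where $F=1+\sum_i\gamma_i\min\{1,r_i\}$.

Stam's inequality [20] states that a density on $\mathbb C^n$ whose score has mean squared norm $nF$ has entropy at least $n\log(\pi e/F)$. Apply it to each posterior, use Jensen's inequality, and subtract from $h(\boldsymbol\theta)=n\log(\pi e)$. ∎

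## Appendix B: Proof of Lemma 2

Since $\min\{1,x\}=\min_{0\le\mu\le1}(1-\mu+\mu x)$, the minimax theorem gives numbers $\mu_i\in[0,1]$ with
$$J_j=\sum_{i\notin\mathcal A_j}\gamma_i(1-\mu_i)+P\Big\|\sum_{i\notin\mathcal A_j}\mu_i\gamma_i\mathbf h_i\mathbf h_i^H\Big\|.$$
Split the sensors outside $\mathcal A_j$ into $\mathcal S=\{i:\mu_i<1/2\}$ and $\mathcal U=\{i:\mu_i\ge1/2\}$. Then
$$\sum_{i\in\mathcal S}\gamma_i\le2J_j,\qquad \Big\|\sum_{i\in\mathcal U}\mathbf h_ix_i\Big\|^2\le\frac{2J_j}P\sum_{i\in\mathcal U}\frac{|x_i|^2}{\gamma_i}.$$
With $\lambda_i=2(1+1/\delta)J_j/(P\gamma_i)$, it follows that for every $\mathbf x$,
$$\Big\|\mathbf H_j\mathbf x+\sum_{i\in\mathcal U}\mathbf h_ix_i\Big\|^2\le(1+\delta)\|\mathbf H_j\mathbf x\|^2+\sum_{i\in\mathcal U}\lambda_i|x_i|^2.\tag{12}$$
Consider a receiver that observes, with independent unit-variance noises,
$$\mathbf y'_t=\sqrt{1+\delta}\,\mathbf H_j\mathbf x_t+\mathbf z'_t,\qquad u_{i,t}=\sqrt{\lambda_i}\,x_{i,t}+z_{i,t}\quad(i\in\mathcal U),$$
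and also observes $\mathbf u_i=\mathbf s_i$ for $i\in\mathcal S$. This receiver can simulate $\mathbf y_t$. By (12), a linear contraction $\mathbf W$ maps the signal part of its noisy observations to the vector on the left of (12). It applies $\mathbf W$, adds noise of covariance $\mathbf I-\mathbf W\mathbf W^H$, and adds the known signals of $\mathcal S$.

The Gaussian rate-distortion bound and data processing now give
$$n\log(1/D)\le I(\boldsymbol\theta;\mathbf g_\tau,\mathbf u)+I(\boldsymbol\theta;\mathbf y'\mid\mathbf g_\tau,\mathbf u).$$
For $i\in\mathcal U$ we have $r_i\le\lambda_iP_i$. Apply Lemma 1, treating $\mathbf g_\tau$ as one more sensor. The first term is at most $n\log(1+\tau+(4+2/\delta)J_j)$, and $4+2/\delta\le6/\delta$.

The second term is at most $h(\mathbf y'\mid\mathbf g_\tau)-h(\mathbf z')$. By the Gaussian maximum entropy bound and concavity of $\log\det$, this is at most $n\,\psi_{m/n}((1+\delta)\boldsymbol\Pi_j\mathbf K(\tau)\boldsymbol\Pi_j)$. Finally, $m/n\le b$. ∎

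## Appendix C: Proof of Lemma 4

Let $\bar{\mathbf Q}$ be the average of maximizers for $\Phi_0,\dots,\Phi_q$. Let $t_{a,i}$ be the $i$th term in the definition of $\Phi_a$, evaluated at $\bar{\mathbf Q}$. Since $q+1\le\ell$, we have $\sum_it_{a,i}\ge\Phi_a/\ell$.

Draw $\boldsymbol\zeta\sim\mathcal{CN}(\mathbf 0,\bar{\mathbf Q})$, and call sensor $i$ bad if $|\boldsymbol\zeta^H\mathbf h_i|^2<\mathbf h_i^H\bar{\mathbf Q}\mathbf h_i/(4\ell)$. Each sensor is bad with probability at most $1/(4\ell)$. For each $a$, the bad sensors therefore carry more than half of $\sum_it_{a,i}$ with probability at most $1/(2\ell)$. Also $\Pr(\|\boldsymbol\zeta\|^2>4)\le1/4$.

By the union bound, some nonzero $\boldsymbol\zeta$ avoids all these events. For $\mathbf w=\boldsymbol\zeta/\|\boldsymbol\zeta\|$, every sensor that is not bad has $p_{a,i}\ge t_{a,i}/(16\ell)$. Summing proves the lemma. ∎

## Appendix D: Proof of Lemma 5

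*Energy.* For $i\in\mathcal A_k$ we have $\omega_k/\gamma_i\le\ell^{-2}$. Phase I therefore uses mean energy at most $e^{2/\ell^2}(1-3/\ell)P\le(1-2/\ell)P$.

In Phase II, for $i\in\mathcal A_a$ we have $\nu_a/\gamma_i\le1/32$ and
$$\mathbb E|f'_{a,t}(\mathbf s_i)-f'_{a,t}(\mathbf 0)|^2\le\min\{2,\ 2\nu_a(1+1/\gamma_i)\}\le64\nu_a/\kappa_{a,i}.$$
Use $64e^{1/16}<70$, the bound $p_{a,i}\le P\kappa_{a,i}|\tilde h_i|^2$, and (7). Each level $a$ then uses at most $70P\ell^{-3}$. The total for Phase II is at most $70P/\ell^2\le P/\ell$.

*Perturbation.* Write $\boldsymbol\xi=\boldsymbol\xi'+\boldsymbol\xi''$, where $\boldsymbol\xi'=\mathbf y-\mathbf z-\mathbf G(\boldsymbol\theta)$ and $\boldsymbol\xi''=\mathbf G(\boldsymbol\theta)-\mathbf G(\boldsymbol\theta_0)$.

As $n\to\infty$, we have $d(\mathbf s_i,\boldsymbol\theta)\to1/\gamma_i$, and $d(\mathbf s_i,\mathbf s_l)\to1/\gamma_i+1/\gamma_l$ for $i\ne l$, in probability. Condition on the signal and the measurements, and let $f$ have frequency $\omega$. The variables $e^{\omega/\gamma_i}f(\mathbf s_i)-f(\boldsymbol\theta)$ then have covariances tending to zero and variances tending to $e^{2\omega/\gamma_i}-1$. This limit is at most $4\omega/\gamma_i$ for every sensor that uses the field. So the conditional mean of $\|\boldsymbol\xi'\|^2/n$ is asymptotically at most
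$$\sum_k\frac{4\|\mathbf H_k\|^2\operatorname{tr}\mathbf C_k}{\ell^2\Theta_k}+\sum_a4\nu_a\sum_i\frac{|\tilde h_i\alpha_{a,i}|^2}{\gamma_i}\le\frac8{\ell^2}.$$
Here we used $\|\mathbf H_k\|^2/\Theta_k\le1/P$, $p_{a,i}\le\gamma_i$ and (7).

Next, $\mathbb E|f(\boldsymbol\theta)-f(\boldsymbol\theta_0)|^2\le\omega/T$. Since $e^k\le T$ and $\rho_a\le\ell^{-3}T$, the conditional mean of $\|\boldsymbol\xi''\|^2/n$ is at most
$$\sum_k\frac{\omega_k\|\mathbf H_k\|^2\operatorname{tr}\mathbf C_k}T+\sum_a\frac{\rho_a}T\le\frac2{\ell^2}.$$
Under the conditioning, the components of $\boldsymbol\xi'$, and those of $\boldsymbol\xi''$, are independent across $t$ and Gaussian, with covariances bounded in $n$. By Chebyshev's inequality, both normalized energies concentrate at their means. Thus, with probability tending to one, $\|\boldsymbol\xi\|^2/n\le(\sqrt8+\sqrt2)^2/\ell^2+o(1)<1/\ell$. ∎

## Appendix E: Proof of Lemma 6

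Let $L$ be the number of points of $\mathcal N$ at distance $d$ from $\boldsymbol\theta_0$. Their lattice cells have volume $T^{-n}$ and lie in a ball of squared radius $3nd$. Hence $L\le(3\pi eTd)^n\le(26Td)^n$.

Put $\lambda=1/\ell$, and let $p(\cdot\mid\mathbf u)$ be the density of $\mathbf G(\mathbf u)+\mathbf z$ given the fields. The probability in question is at most
$$\mathbb E\Big(\sum_{\mathbf u:\,d(\mathbf u,\boldsymbol\theta_0)=d}\frac{p(\mathbf y\mid\mathbf u)}{p(\mathbf y\mid\boldsymbol\theta_0)}\Big)^{\lambda}.\tag{13}$$
Consider one channel use in either phase. Its reference signal is a sum of independent terms $\mathbf G_k(\mathbf u)$. Let $\boldsymbol\Sigma_k$ be the covariance of $\mathbf G_k$, and let $c_k$ be its correlation at distance $d$. Put
$$\mathbf S_1=\sum_k(1-c_k)^2\boldsymbol\Sigma_k,\qquad \mathbf S_2=\sum_k(1-c_k^2)\boldsymbol\Sigma_k.$$
Condition on $\mathbf y$ and on the values of all fields at $\boldsymbol\theta_0$. The conditional mean of this channel use's factor in $p(\mathbf y\mid\mathbf u)$ is the density $\bar p$ of
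$$\mathcal{CN}\Big(\sum_kc_k\mathbf G_k(\boldsymbol\theta_0),\ \mathbf I+\mathbf S_2\Big),$$
evaluated at the output. It is the same for all $L$ points.

By conditional Jensen and independence across channel uses, (13) is at most $L^\lambda\prod_t\mathbb E\int p^{1-\lambda}\bar p^{\,\lambda}$. Here $p$ is the density of $\mathcal{CN}(\sum_k\mathbf G_k(\boldsymbol\theta_0),\mathbf I)$. The difference of the two means is $\mathcal{CN}(\mathbf 0,\mathbf S_1)$. Integrating first over the output and then over this difference gives
$$\mathbb E\int p^{1-\lambda}\bar p^{\,\lambda}=\frac{\det(\mathbf I+\mathbf S_2)^{1-\lambda}}{\det\big(\mathbf I+(1-\lambda)\mathbf S_2+\lambda(1-\lambda)\mathbf S_1\big)}=:e^{-\Psi}.$$
The matrix in the denominator equals $(1-\lambda)(\mathbf I+\mathbf S_2)+\lambda(\mathbf I+(1-\lambda)\mathbf S_1)$. Concavity of $\log\det$ therefore gives
$$\Psi\ge\lambda\log\det\big(\mathbf I+(1-\lambda)\mathbf S_1\big).$$
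Summed over Phase I, this is $\lambda nE_1(d)$.

In Phase II the quantities are scalars, with $\mathbf S_2=S(d)$. Dropping $\mathbf S_1$ gives
$$\Psi\ge\lambda\log(1+S(d))+\log(1-\lambda)\ge\lambda\big[\log(1+S(d))-2\big].$$
Summed over the $2n$ uses, this is $\lambda nE_2(d)$. ∎

## Appendix F: Proof of Theorem 2

*(a)* Take $N=M=K$ and $\gamma_k=e^k$. Let $\mathbf H$ be diagonal with $|h_k|^{-2}=1+k/K$, and let $P=(3K+1)/2$. Giving sensor $k$ energy $1+k/K$ in layer $k$ shows that $R\ge K$. The cut $j=K+1$ shows that $R\le K+2$.

For any code, let $\mathbf u_k$ be the output of antenna $k$. Put $R_k=|h_k|^2P_k$, $r_k=\frac1nI(\mathbf s_k;\mathbf u_k\mid\boldsymbol\theta)$ and $r=\sum_kr_k$. Then $\frac1nI(\boldsymbol\theta;\mathbf u_k)\le R_k-r_k$. By Lemma 1 and conditional independence, for $0\le j<K$,
$$\log\frac1D\le\log\Big(1+\sum_{k\le j}e^kr_k\Big)+\sum_{k>j}(R_k-r_k).\tag{14}$$
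Jensen's inequality and a geometric sum give
$$\frac1K\sum_{j=0}^{K-1}\log\Big(1+\sum_{k\le j}e^kr_k\Big)\le\frac{K-1}2+\log\frac{2(1+r)}K.$$
Also $\sum_kP_k=\sum_kR_k+\frac1K\sum_{j=0}^{K-1}\sum_{k>j}R_k$. Add (14) for $j=0$ to the average of (14) over $j$, and discard the terms $-r_k$ in the average:
$$2\log\frac1D\le P-r+\frac{K-1}2+\log\frac{2(1+r)}K\le2K-\log\frac K2.$$
Thus $D\ge\sqrt{K/2}\,e^{-K}\ge\sqrt{K/2}\,e^{-R}$.

*(b)* Here $\mathcal A_1$ is empty and $J_1=N$. The cut $j=0$ is the smallest, and it gives the stated $R$.

Fix a code and take $\tau=\sqrt N$. Let $\boldsymbol\mu_i(\boldsymbol\theta)$ be the conditional mean of the codeword of sensor $i$ given $\boldsymbol\theta$. The deviations of the codewords from these means are conditionally independent, so their sum has mean energy at most $n$.

Given $\mathbf g_\tau$, expand $\boldsymbol\mu_i$ in Hermite polynomials of the real coordinates of $\boldsymbol\theta$. Conditional expectation from $\mathbf s_i$ to $\boldsymbol\theta$ multiplies the energy in degree $k$ by $(2+\tau)^{-k}$. The part of $\boldsymbol\mu_i$ of degree at least two therefore has mean energy at most $nP_i/\tau^2$. By Cauchy–Schwarz, the sum of these parts has mean energy at most $Nn/\tau^2=n$.

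Thus $\mathbf y=\mathbf L(\boldsymbol\theta)+\boldsymbol\xi+\mathbf z$, where $\mathbf L$ is a real-affine map depending on $\mathbf g_\tau$. The two parts of $\boldsymbol\xi$ are orthogonal, so $\mathbb E\|\boldsymbol\xi\|^2\le2n$.

Since $m\le3n/4$, the kernel of the linear part of $\mathbf L$ contains a real subspace of dimension $k=\lceil n/2\rceil$. Let $\boldsymbol\theta'$ be the projection of $\boldsymbol\theta$ onto this subspace, and let $\boldsymbol\theta''=\boldsymbol\theta-\boldsymbol\theta'$. Then
$$I(\boldsymbol\theta';\mathbf y\mid\mathbf g_\tau,\boldsymbol\theta'')\le\mathbb E\|\boldsymbol\xi\|^2\le2n.$$
Given $(\mathbf g_\tau,\boldsymbol\theta'')$, the $k$ real coordinates of $\boldsymbol\theta'$ are independent Gaussians of variance $1/(2(1+\tau))$. The rate-distortion bound gives
$$nD\ge\frac k{2(1+\tau)}\,e^{-4n/k}\ge\frac{n\,e^{-8}}{4(1+\sqrt N)}.$$
Hence $\log(1/D)\le\frac12\log N+O(1)=\frac23R+O(1)$. ∎
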